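\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}\newcommand{\FF}{\mathcal F}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title{On crystalline order at positive temperature for lattice gases
with long-range repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the generalized Wigner crystal at filling $1/3$ of the
triangular lattice survives at positive temperature, for every summable
potential which is a completely monotone function of the squared distance.
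This includes the dipolar, van der Waals and gate-screened Coulomb
interactions, without truncation. The order also survives a small transverse
field and a small bosonic hopping. We obtain the same result for the
checkerboard on orthorhombic lattices and, using the universal optimality of
the triangular lattice, for infinitely many dilute crystals. The proof derives
a Peierls condition from the minimization of the translated lattice theta
function, and combines it with a contour argument which needs no decay rate
beyond summability.
\end{abstract}

\tableofcontents

\section{Introduction and setting}

\subsection{Introduction}

Repelling particles which occupy a fraction of the sites of a lattice tend to
form a superlattice, called a generalized Wigner crystal \cite{Hub}. The basic
two-dimensional example fills one of the three sublattices of the triangular
lattice. It has been observed for electrons in moir\'e materials
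\cite{Regan,Xu} and in arrays of Rydberg atoms \cite{Scholl}, and it appears in
simulations of polar molecules \cite{Pollet}. The interactions in these systems
have infinite range. They decay like $|x|^{-6}$ for Rydberg atoms, and only
like $|x|^{-3}$ for dipoles and for electrons above a metallic gate. This
raises the following question:
\begin{center}\it
Does the crystal survive thermal and quantum fluctuations\\
when the whole interaction is kept?
\end{center}
To our knowledge this question was open, even for classical dipoles. We answer
it affirmatively for all summable completely monotone potentials.

\medskip

Our starting point is the solution of Born's problem \cite{Born} by B\'etermin
and Kn\"upfer \cite{BK}. They diagonalize the energy of a charge distribution
by the Fourier transform, as in \cite{Born,LT}, and write the potential as a
superposition of Gaussians. The optimal wave vector is then the minimizer of a
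translated theta function. On the triangular lattice, their optimal
distribution takes two values and is an affine image of the crystal at filling
$1/3$. Their work concerns zero temperature. We show that the theta function
grows quadratically away from its minimizers, and deduce that every defect of
the crystal costs a fixed amount of energy.

For a potential of finite range, such an estimate is the input of the Peierls
argument. For dipoles it is not enough, since the interaction between a disc of
radius $L$ and its complement has order $L\log L$, while the domain wall has
energy of order $L$. We remove a wall by translating its interior, as Dobrushin
did for the hard-core gas \cite{Dob}. The main observation is that a
translation changes the long-range interaction only through the \emph{gradient}
of the potential. The error is then a small multiple of the size of the wall
(Theorem \ref{thm-1}). This gives crystalline order on the triangular lattice
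(Theorems \ref{thm-2} and \ref{thm-4}) and on orthorhombic lattices (Theorem
\ref{thm-3}).

\medskip

Let us recall related work. For hard-core exclusion, ordered phases on the
triangular lattice are constructed in \cite{MSS}. Contour arguments for
infinite-range perturbations go back to \cite{GGR}, where the perturbation has
a finite first moment; this fails for planar dipoles. Park's extension of
Pirogov--Sinai theory \cite{Park} requires decay faster than $|x|^{-3d-1}$,
which excludes all three examples above. The multiscale contours of \cite{ABEH}
reach all summable power laws, for ferromagnetic interactions. Reflection
positivity gives checkerboard order on cubic lattices for a subclass of our
potentials, and also for the unscreened Coulomb potential \cite{FILS}. For
repulsive interactions it uses the exchange of particles and holes, which does
not preserve the filling $1/3$. The Peierls argument for quantum systems is due
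to Ginibre \cite{Gin}, see also \cite{Ken}, and we use its space-time form. The
general quantum theories \cite{BKU,DFF} do not cover power-law tails.

\medskip

\textbf{Structure of the paper:} The rest of this section introduces the model
and the estimate for theta functions. The results are stated in Section
\ref{sec-main} and proved in Section \ref{sec-proofs}.

\medskip

\textbf{Notation:} Throughout, $X=\bigoplus_{i=1}^d\Z u_i\subset\R^d$ is a
Bravais lattice, $d\ge2$, with dual lattice $X^*$. We write $|x|$ for the
Euclidean norm and $\|\sum m_iu_i\|=\max|m_i|$. Distances, balls and boxes in
$X$ refer to the coordinates $m_i$ and the norm $\|\cdot\|$, unless stated
otherwise. We set $(a,b)=\sum_x a(x)b(x)$ and
$\widehat a(k)=\sum_x a(x)e^{2\pi ik\cdot x}$. The measure $dk$ on $\R^d/X^*$
has mass one.

\subsection{The model}

\begin{definition}[Crystals and defects]
Let $X'\subset X$ be a sublattice of index $N\ge2$ and let $G=X/X'$.
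\begin{enumerate}
\item For $g\in G$, the crystal $n^g$ is the indicator function of the coset
$g$.
\item A configuration $n:X\to\{0,1\}$ is a local perturbation if $n-n^0$ has
finite support. Its charge is $Q(n)=\sum_x(n-n^0)(x)$.
\item Let $B(x)$ be the ball of radius $N$ around $x$, and $b=(2N+1)^d$ its
cardinality. The site $x$ is a defect of $n$ if $n$ agrees with no crystal on
$B(x)$. The number of defects is $\df(n)$.
\end{enumerate}
\end{definition}

Every coset $g$ has a representative $v(g)$ with $\|v(g)\|\le N-1$. We fix
these, with $v(0)=0$. The sum $\sum_g n(x+v(g))-1$ vanishes unless $x$ is a
defect, and its modulus is at most $N$. Its sum over $x$ is $NQ(n)$. Hence
\begin{equation}\label{Q}
|Q(n)|\le\df(n).
\end{equation}

\begin{definition}[The class of interaction potentials]
We write $f\in\FF$ if $f(0)=0$, $f$ is summable over $X$, and
\[
f(x)=\int_0^\infty e^{-t|x|^2}\,d\sigma_f(t)\qquad\text{for }x\ne0,
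\]
with a nonzero, nonnegative measure $\sigma_f$. For any $f:X\to\R$ we define
the tail
\[
T_f(R)=\sum_{\|z\|\ge R}\Big(|f(z)|+\|z\|\sum_{i=1}^d|f(z+u_i)-f(z)|\Big).
\]
\end{definition}

The class $\FF$ contains $|x|^{-s}$ for all $s>d$. Moreover,
\begin{equation}\label{tail}
T_f(1)<\infty\qquad\text{for all }f\in\FF.
\end{equation}
Indeed, write $f(x)=F(|x|^2)$. Then $|x||\nabla f(x)|\le CF(|x|^2/2)$, so that
$\|z\||f(z+u_i)-f(z)|\le CF(|z|^2/8)$ for large $z$. Since $F$ decreases,
comparison with an integral shows that $F(a|z|^2)$ is summable for every $a>0$.

\begin{definition}[Energy and equilibrium state]
Let $f$ be even and summable with $f(0)=0$, and let $\mu\in\R$. The energy of a
local perturbation is
\[
\EE_{f,\mu}[n]=\frac12\sum_{x,y}f(x-y)\big(n(x)n(y)-n^0(x)n^0(y)\big)-\mu Q(n).
\]
For a box $V$, consider the Hilbert space with an orthonormal basis indexed by
the configurations equal to $n^0$ outside $V$. Let $a_x$ be the hard-core boson
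operator which empties the site $x$, and set
\[
H_V=\EE_{f,\mu}-\Omega\sum_{x\in V}(a_x+a_x^*)
-\sum_{x,y\in V,\ \|x-y\|=1}J(x-y)\,a_x^*a_y,
\]
where $\Omega\in[0,\lambda]$ and $J(z)=J(-z)\in[0,\lambda]$. The equilibrium
state is
$\langle\,\cdot\,\rangle_V=\operatorname{tr}(\,\cdot\,e^{-\beta H_V})/
\operatorname{tr}e^{-\beta H_V}$.
\end{definition}

The case $\lambda=0$ is the classical lattice gas. The case $J=0$ describes
Rydberg arrays, and $\Omega=0$ describes hard-core bosons.

\begin{definition}[Stability]
The crystal $X'$ is stable at $\mu$ if for every $\varepsilon\in(0,1)$ there
are $\beta_0,\lambda_0>0$ such that, for all $\beta\ge\beta_0$ and
$\lambda\le\lambda_0$,
\begin{equation}\label{order}
|\langle n(x)\rangle_V-n^0(x)|\le\varepsilon
\qquad\text{for all boxes $V$ and all $x\in X$.}
\end{equation}
\end{definition}

\begin{remark}[Phase transition]
Let $\lambda=0$ and $\varepsilon<1/2$. By \eqref{order}, a limit point as
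$V\uparrow X$ and its translates give $N$ distinct Gibbs measures. At high
temperature the Gibbs measure is unique, by Dobrushin's criterion. Stability
therefore implies a phase transition which breaks translation symmetry. The
bound \eqref{order} also passes to the quantum ground states, $\beta\to\infty$.
\end{remark}

\subsection{Theta functions and useful identities}\label{ss-theta}

For $t>0$, Poisson summation gives
\[
\Theta_t(k):=\sum_{x\in X}e^{-t|x|^2}e^{2\pi ik\cdot x}
=\frac{(\pi/t)^{d/2}}{\operatorname{covol}X}\sum_{p\in X^*}e^{-\pi^2|p+k|^2/t}.
\]
Thus $\Theta_t$ is a multiple of the translated theta function of $X^*$. We
consider two cases.
\begin{itemize}
\item[(T)] $X$ is triangular, with $u_1=(1,0)$, $u_2=(1/2,\sqrt3/2)$. We set
$N=3$, $k_0\cdot(m_1u_1+m_2u_2)=(m_1-m_2)/3$, and
$P(k)=|1+e^{2\pi ik\cdot u_1}+e^{2\pi ik\cdot u_2}|^2$.
\item[(O)] $X$ is orthorhombic, that is, the $u_i$ are orthogonal. We set
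$N=2$, $k_0\cdot u_i=1/2$, and $P(k)=\sum_i|1+e^{2\pi ik\cdot u_i}|^2$.
\end{itemize}
In both cases $X'=\{x\in X:k_0\cdot x\in\Z\}$, and $P$ vanishes exactly at
$\pm k_0$ modulo $X^*$.

\begin{lemma}[Quadratic growth]\label{lem-theta}
In the cases {\rm(T)} and {\rm(O)}, for every $t>0$,
\[
\kappa_t:=\inf_{P(k)\ne0}\frac{\Theta_t(k)-\Theta_t(k_0)}{P(k)}>0.
\]
\end{lemma}

\begin{proof}
In case (T), the points $\pm k_0$ are the barycenters of the two primitive
triangles of $X^*$. By Baernstein's theorem \cite[Thm.~1]{Bae}, they are the
only minimizers of $\Theta_t$ modulo $X^*$. Since
$P(k)\le C|k\mp k_0|^2$, it suffices to show that these minima are
nondegenerate. By the rotational symmetry of order three, the Hessian at $k_0$
is a multiple of the identity. Its trace is $4\pi^2\partial_t\Theta_t(k_0)$.
With $q=e^{-t}$, the product formula of \cite{BBG} reads
\[
\Theta_t(k_0)=\prod_{j\ge1}\frac{(1-q^j)^3}{1-q^{3j}}
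=\prod_{j\ge1}\frac{(1-q^j)^2}{1+q^j+q^{2j}}.
\]
Every factor is positive and has a negative derivative in $q$. Hence the trace
is positive.

In case (O), $\Theta_t$ is a product of $d$ sums of the form
\[
\sum_{m\in\Z}q^{m^2}e^{im\varphi}
=\prod_{j\ge1}(1-q^{2j})\big((1-q^{2j-1})^2+q^{2j-1}|1+e^{i\varphi}|^2\big),
\]
by Jacobi's triple product. Each sum is at least $1+q|1+e^{i\varphi}|^2$ times
its positive value at $\varphi=\pi$. Multiplying these bounds gives the claim.
\end{proof}

\section{Statement of main results}\label{sec-main}

We begin with a general criterion. It assumes nothing about the sign of $f$.

\begin{theorem}[Energy gap and crystalline order]\label{thm-1}
Let $d\ge2$ and let $X'\subset X$ have index $N$. Let $f$ be even, with
$f(0)=0$ and $T_f(1)<\infty$. Suppose that, for some $c>0$,
\begin{equation}\label{gap}
\EE_{f,\mu}[n]\ge c\,\df(n)\qquad\text{for all local perturbations }n.
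\end{equation}
Then $X'$ is stable at $\mu$. More precisely, there is $C=C(d,N)$ such that
\eqref{order} holds whenever, for some integer $R\ge10N$,
\[
C\,T_f(R/2)\le c,\qquad c\beta\ge C\log(R/\varepsilon),\qquad
\lambda\le c\,(\varepsilon/R)^C.
\]
\end{theorem}

Together with Lemma \ref{lem-theta}, this answers the question of the
introduction.

\begin{theorem}[The Wigner crystal at filling $1/3$]\label{thm-2}
In case {\rm(T)}, let $f\in\FF$. Then $X'$ is stable for all $\mu$ in a
neighborhood of
\[
\mu_0=\tfrac13\widehat f(0)+\tfrac16\widehat f(k_0).
\]
\end{theorem}

Exchanging particles and holes gives the crystal at filling $2/3$. Electrons at
distance $D$ from a metallic gate interact through
\[
f_D(x)=\frac1{|x|}-\frac1{\sqrt{|x|^2+4D^2}}
=\int_0^\infty e^{-t|x|^2}\,\frac{1-e^{-4D^2t}}{\sqrt{\pi t}}\,dt .
\]
Our temperature threshold depends only logarithmically on $D$.

\begin{corollary}[Gate-screened Coulomb interaction]\label{cor}
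In case {\rm(T)}, there are constants $C,\eta>0$ such that for all $D\ge1$ the
classical gas with potential $f_D$ satisfies \eqref{order} whenever
$|\mu-\mu_0|\le\eta$ and $\beta\ge C\log(2D/\varepsilon)$.
\end{corollary}

For the rock-salt pattern of Born's problem, reflection positivity is not
needed in the summable case.

\begin{theorem}[Orthorhombic lattices]\label{thm-3}
In case {\rm(O)}, let $d\ge2$ and $f\in\FF$. Then $X'$ is stable for all $\mu$
in a neighborhood of $\mu_0=\frac12\widehat f(0)$.
\end{theorem}

Our last result gives crystals of arbitrarily low density. It is the only one
which uses the following consequence of the universal optimality theorem in the
recent preprint \cite{OAI}:
\begin{itemize}
\item[(U)] For every $t>0$, the energy per particle of a periodic configuration
in $\R^2$, for the potential $e^{-t|x|^2}$, is at least that of the triangular
lattice of the same density.
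\end{itemize}

\begin{theorem}[Dilute crystals]\label{thm-4}
Let $X$ be the triangular lattice of case {\rm(T)}. Let $N\ge3$ be such that
$X$ has exactly six vectors of squared length $N$, and let $X'$ be the
sublattice of index $N$ which they generate. Let $f\in\FF$ be such that
$\sigma_f$ has unbounded support. Then $X'$ is stable for all $\mu$ in a
nonempty open interval.
\end{theorem}

The admissible values are $N=3,4,9,12,16,25,27,\dots$, and include all powers
of $3$ and of $4$. The hypothesis on $\sigma_f$ holds for $|x|^{-s}$, $s>2$,
and for $f_D$. Each of these gases therefore has infinitely many crystalline
phases at positive temperature.

\begin{remark}[Limitations]
We do not treat the unscreened Coulomb potential, which is not summable, or
fermionic hopping, which destroys the positivity of the path measure. Fillings
such as $1/7$, whose ground states are not all translates of each other, are
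also not covered.
\end{remark}

\section{Proofs}\label{sec-proofs}

\subsection{Proof of Theorem \ref{thm-1}}

In this subsection, constants $C_i$ depend only on $d$ and $N$, and we write
$\EE=\EE_{f,\mu}$.

\paragraph{Paths and contours.}
The off-diagonal entries of $-H_V$ are nonnegative. The Dyson expansion
therefore gives
\[
Z:=\operatorname{tr}e^{-\beta H_V}=\int e^{-\int_0^\beta\EE[n_s]\,ds}\,d\nu(n),
\]
and $\langle n(x)\rangle_V$ is the expectation of $n_0(x)$ for the
corresponding probability measure $\mathbb P$. Here $s\mapsto n_s$ is a
$\beta$-periodic, piecewise constant path of configurations equal to $n^0$
outside $V$. Each jump flips one site, with rate $\Omega$, or moves a particle
from $y$ to an empty site $x$, with rate $J(x-y)$. The measure $\nu$ counts
initial configurations and gives each jump the weight $\text{rate}\cdot ds$.

Let $\tau_0>0$ be chosen later and assume $\beta\ge3\tau_0$. Write
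$\beta=M\tau$ with an integer $M\ge3$ and $\tau\in[\tau_0,2\tau_0]$, and let
$I_j=[j\tau,(j+1)\tau)$. We discard the null set of paths with a jump at a
multiple of $\tau$. A \emph{cell} is a pair $(x,j)\in X\times\Z/M\Z$. The
distance between cells is the maximum of their distances in space and in $j$.
Two cells are \emph{neighbors} if they differ by one in a single coordinate.

The cell $(x,j)$ is \emph{good}, with label $\ell(x,j)=g$, if $n_s=n^g$ on
$B(x)$ for all $s\in I_j$. Otherwise it is \emph{bad}, and we set
$\ell(x,j)=0$. Good neighbors have the same label, since a ball of radius $N-1$
meets every coset. Let $V^+$ be the box of sites within distance $N$ of $V$.
Cells outside $V^+$ are good, with label $0$.

A \emph{contour} $\gamma$ is a maximal set of bad cells which is connected by
steps of length at most $R$. We write $\gamma_j=\{x:(x,j)\in\gamma\}$, and
$U_\gamma$ for the set of cells within distance $R$ of $\gamma$. All bad cells
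of $U_\gamma$ belong to $\gamma$.

\begin{lemma}[Phase shift of a contour]\label{lem-phase}
For each contour $\gamma$ there is a $G$-valued function $\ell_\gamma$ on cells
which vanishes outside $V^+$ and has the following increments. Between two
neighbors, at least one of which is in $\gamma$, its increment is that of
$\ell$. Between other neighbors it is zero. Moreover,
$\ell=\sum_\gamma\ell_\gamma$, and $\ell-\ell_\gamma$ is a constant $g_\gamma$
on $U_\gamma$.
\end{lemma}

\begin{proof}
On an elementary square which meets $\gamma$, the prescribed increments are
exactly those of $\ell$. On any other square they vanish. So their sum around
every square is zero. They also vanish on a loop in the time direction outside
$V^+$. These loops generate all cycles, so $\ell_\gamma$ exists. It is constant
outside $V^+$, because this set is connected for $d\ge2$, and we normalize the
constant to zero. The functions $\ell$ and $\sum_\gamma\ell_\gamma$ have the
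same increments and agree outside $V^+$. Finally, $U_\gamma$ is connected
through neighbors, and $\ell-\ell_\gamma$ has no increment inside it.
\end{proof}

\paragraph{Removing a contour.}
Fix a path $n$ and one of its contours $\gamma$, and put $g=g_\gamma$. For
$s\in I_j$ we write $h(x)=\ell_\gamma(x,j)$ and $\Phi(x)=x-v(h(x))$. Note that
\begin{equation}\label{const}
h\text{ is constant on every ball which does not meet }\gamma_j,\qquad
n^g(\Phi x)=n^{g+h(x)}(x).
\end{equation}
We define the path $m$, which has only the contour $\gamma$, by
\[
m_s(x)=n_s(x)\quad\text{if }x\in\gamma_j,\qquad
m_s(x)=n^g(\Phi x)\quad\text{otherwise.}
\]
By Lemma \ref{lem-phase}, $w=n-m$ vanishes on $U_\gamma$. The path with
$\gamma$ removed is
\[
n'_s=n^g+w'_s,\qquad w'_s(y)=\sum_{x:\,\Phi x=y}w_s(x).
\]

\begin{lemma}\label{lem-adm}
The path $n'$ is admissible. The jumps of $m$ are the jumps of $n$ in cells of
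$\gamma$. The jumps of $n'$ are translates of the other jumps of $n$, with the
same times and rates. Given $\gamma$, the path $n$ is determined by
$(\ell_\gamma,g,m,n')$.
\end{lemma}

\begin{proof}
If $\Phi x=\Phi y$, then $\|x-y\|\le2N$. By \eqref{const}, $\Phi$ is therefore
injective on the sites with $(x,j)\notin U_\gamma$. For these sites
$n'_s(\Phi x)=n_s(x)$, and all other values of $n'_s$ are those of $n^g$. So
$n'$ takes values in $\{0,1\}$. Since $n=m$ on $U_\gamma$, the last assertion
follows as well.

A jump makes the cells of its one or two sites bad, and two such cells lie in
the same contour. If this contour is not $\gamma$, then $h$ is the same at both
sites, so the jump is translated rigidly. No jump is created between $I_j$ and
$I_{j+1}$. Indeed, if one of $(x,j)$, $(x,j+1)$ lies in $\gamma$, then $m=n$ on
both. Otherwise $\ell_\gamma$ agrees on them. So $m$ and $w$ are continuous at
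that time. If $w(x)\neq0$ at that time, the second case applies, and $\Phi x$
does not change.

It remains to show that $n'_s(y)=n^0(y)$ for $y\notin V$. The ball $B(y)$
contains a site $y''\notin V^+$. If $B(y)$ meets $\gamma_j$, then
$(y'',j)\in U_\gamma$, so $g=0$; also $w'_s(y)=0$. If $B(y)$ does not meet
$\gamma_j$, then $h=0$ on $B(y)$. In this case $y$ is its own only preimage,
and $n'_s(y)=m_s(y)+w_s(y)=n_s(y)$.
\end{proof}

The next lemma is the only place where the long range of $f$ matters.

\begin{lemma}[Energy gain]\label{lem-gain}
For $s\in I_j$,
\[
\EE[n_s]-\EE[n'_s]\ge c\,\df(m_s)-C_1T_f(R/2)\,|\gamma_j|.
\]
\end{lemma}

\begin{proof}
We drop the index $s$. The difference $n-n'$ has finite support, and
\[
\EE[n]-\EE[n']=\tfrac12\big(n-n',f*(n+n')\big)-\mu\sum_x(n-n')(x).
\]
Setting $w$ to zero outside a large box does not change $n-n'$, because $\Phi$
is the identity outside $V^+$. By dominated convergence we may thus assume that
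$w$ has finite support. Let $\EE_g$ be the energy relative to $n^g$. Since
$\sum w=\sum w'$, expanding both energies gives
\begin{equation}\label{expand}
\EE_g[m+w]-\EE_g[n^g+w']=\EE_g[m]+S_1+S_2,
\end{equation}
where
\begin{align*}
S_1&=\tfrac12\sum_{x,y}w(x)w(y)\big[f(x-y)-f(\Phi x-\Phi y)\big],\\
S_2&=\sum_xw(x)\big[(f*m)(x)-(f*n^g)(\Phi x)\big].
\end{align*}
By \eqref{gap} and translation invariance, $\EE_g[m]\ge c\,\df(m)$.

Let $p(y)\le N$ be the number of preimages of $y$ under $\Phi$. By
\eqref{const}, $p(y)=1$ unless $y$ is within distance $N$ of $\gamma_j$. Since
$m(y)=n^g(\Phi y)$ for $y\notin\gamma_j$, we have
\begin{align*}
S_2={}&\sum_{x,y}w(x)\,n^g(\Phi y)\big[f(x-y)-f(\Phi x-\Phi y)\big]\\
&+\sum_x\sum_{y\in\gamma_j}w(x)f(x-y)\big[m(y)-n^g(\Phi y)\big]\\
&+\sum_{x,y}w(x)f(\Phi x-y)\,n^g(y)\big[p(y)-1\big].
\end{align*}
The support of $w$ has distance more than $R$ from $\gamma_j$, and $\Phi$ is
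injective on it. Hence the last two sums are bounded in modulus by
$(1+Nb)|\gamma_j|T_f(R/2)$.

In the first sum and in $S_1$, a pair $(x,y)$ contributes only if $w(x)\ne0$
and $h(x)\ne h(y)$. By \eqref{const}, $z=x-y$ then satisfies $\|z\|>R$. Fix
such a $z$, and a lattice path from $0$ to $z$ with at most $d\|z\|$ steps. The
function $h$ changes across at most $2d|\gamma_j|$ edges. Therefore
\[
\#\{y:h(y+z)\ne h(y)\}\le2d^2\|z\|\,|\gamma_j|.
\]
Also $\Phi x-\Phi y=z+e$ with $\|e\|\le2N$. These terms are thus bounded by
\[
3d^2|\gamma_j|\sum_{\|z\|>R}\|z\|\max_{\|e\|\le2N}|f(z+e)-f(z)|.
\]
We split $f(z+e)-f(z)$ into unit steps. As $R\ge10N$, the last sum is at most a
constant times $T_f(R/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Choose $R$ with $C_1T_f(R/2)\le c/2$, and fix a set of cells $\gamma$. Consider
a path which has $\gamma$ as a contour, and let $K$ be the number of jumps of
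$m$. All but at most $2bK$ cells $(x,j)\in\gamma$ have no jump in $B(x)$ during
$I_j$. For such a cell, $x$ is a defect of $m_s$ for every $s\in I_j$.
Integrating Lemma \ref{lem-gain} in time gives
\[
\int_0^\beta\big(\EE[n_s]-\EE[n'_s]\big)\,ds\ge\tfrac12c\tau|\gamma|-2bc\tau K.
\]

There are at most $N^{1+(2d+2)|\gamma|}$ choices for $(\ell_\gamma,g)$. The
path $m$ is then determined by its initial values in the cells of $\gamma$,
with $2^{|\gamma|}$ choices, and by its jumps. The total jump rate per cell is
at most $3^d\lambda$. By Lemma \ref{lem-adm}, the map
$n\mapsto(\ell_\gamma,g,m,n')$ is injective, and the $\nu$-weight of $n$ is the
product of the weights of the jumps of $m$ and of $n'$. Integration over $n'$
gives at most $Z$, so
\[
\mathbb P(\gamma\text{ is a contour})\le
C_2^{|\gamma|}e^{-c\tau|\gamma|/2}
\sum_{K\ge0}\frac{(3^d\lambda\tau|\gamma|)^K}{K!}\,e^{2bc\tau K}.
\]
If
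\begin{equation}\label{lam}
3^d\lambda\tau e^{2bc\tau}\le1,
\end{equation}
then this probability is at most $(eC_2e^{-c\tau_0/2})^{|\gamma|}$.

Now suppose that $n_0(x)\ne n^0(x)$. Then $(x,0)$ is bad or $\ell(x,0)\ne0$. By
Lemma \ref{lem-phase}, some contour $\gamma$ contains $(x,0)$ or has
$\ell_\gamma(x,0)\ne0$. In either case $\gamma$ meets both rays
$\{(x\pm iu_1,0):i\ge0\}$. Its diameter is at most $R|\gamma|$, so it contains
a cell $(x+iu_1,0)$ with $0\le i\le R|\gamma|$. In a graph of maximal degree
$\Delta$, at most $(e\Delta)^l$ connected sets of size $l$ contain a given
vertex. With $\Delta=(2R+1)^{d+1}$ we obtain
\[
|\langle n(x)\rangle_V-n^0(x)|\le
\sum_{l\ge1}(Rl+1)\big(C_3R^{d+1}e^{-c\tau_0/2}\big)^l.
\]
This is at most $\varepsilon$ if $c\tau_0=C_4\log(R/\varepsilon)$ with $C_4$
large. For $C$ large, the hypotheses on $\beta$ and $\lambda$ imply
$\beta\ge3\tau_0$ and \eqref{lam}. Since $T_f(R/2)\to0$, an admissible $R$
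always exists.
\end{proof}

\subsection{Proof of Theorems \ref{thm-2} and \ref{thm-3} and Corollary
\ref{cor}}

By \eqref{Q}, if \eqref{gap} holds at $\mu_0$ with constant $c$, then it holds
with constant $c/2$ for $|\mu-\mu_0|\le c/2$. In view of \eqref{tail} and
Theorem \ref{thm-1}, it suffices to prove \eqref{gap} at $\mu_0$. We first pass
to the dual variables.

\begin{lemma}[Energy in dual variables]\label{lem-dual}
In the cases {\rm(T)} and {\rm(O)}, let $f\in\FF$ and $\delta=n-n^0$. Then
\[
\EE_{f,\mu_0}[n]=\frac12\int_0^\infty\!\!\int
\big(\Theta_t(k)-\Theta_t(k_0)\big)|\widehat\delta(k)|^2\,dk\,d\sigma_f(t).
\]
\end{lemma}

\begin{proof}
The function $n^0-1/N$ is a multiple of $\cos(2\pi k_0\cdot x)$. Hence
\[
f*n^0=\widehat f(0)/N+\widehat f(k_0)(n^0-1/N).
\]
Since $n^2=n$ and $(n^0)^2=n^0$, we have $2(\delta,n^0)=Q(n)-(\delta,\delta)$.
It follows that
\begin{align*}
\EE_{f,0}[n]&=(\delta,f*n^0)+\tfrac12(\delta,f*\delta)\\
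&=\Big[\tfrac1N\widehat f(0)+\big(\tfrac12-\tfrac1N\big)\widehat f(k_0)\Big]Q(n)
+\frac12\int\big(\widehat f(k)-\widehat f(k_0)\big)|\widehat\delta(k)|^2\,dk.
\end{align*}
The bracket is $\mu_0$, and
$\widehat f(k)-\widehat f(k_0)=\int(\Theta_t(k)-\Theta_t(k_0))\,d\sigma_f(t)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-2} and \ref{thm-3}]
By Lemmas \ref{lem-theta} and \ref{lem-dual},
\[
\EE_{f,\mu_0}[n]\ge\frac\kappa2\int P\,|\widehat\delta|^2\,dk,\qquad
\kappa=\int_0^\infty\kappa_t\,d\sigma_f(t)>0.
\]
In case (T), let $n(\Delta)$ be the number of particles on an elementary
triangle $\Delta$, so that $n^0(\Delta)=1$. Plancherel's identity, applied to
each of the two orientations of triangles, gives
\[
\int P\,|\widehat\delta|^2\,dk=\frac12\sum_\Delta(n(\Delta)-1)^2.
\]
Suppose that every triangle in $B(x)$ carries one particle. If two such
triangles share an edge, their remaining vertices lie in the same coset and
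have the same occupation. So $n$ is a crystal on $B(x)$. Each triangle lies in
at most $b$ of the balls $B(x)$, and we obtain \eqref{gap} with
$c=\kappa/(4b)$.

In case (O), the integral equals $\sum_{x,i}(n(x)+n(x+u_i)-1)^2$. The same
argument applies, with edges in place of triangles.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The measure $\sigma_{f_D}$ increases with $D$. Hence \eqref{gap} holds with a
constant independent of $D\ge1$. From $f_D(x)\le2D^2|x|^{-3}$ and
$|\nabla f_D(x)|\le6D^2|x|^{-4}$ we get $T_{f_D}(R)\le CD^2/R$ for $R\ge2$. We
apply Theorem \ref{thm-1} with $R$ of order $D^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-4}}

In this subsection, constants depend only on $N$. We write $\EE_t$ for the
energy with potential $e^{-t|x|^2}$, $x\neq0$, and chemical potential
\[
\mu_t=\frac12\sum_{z\in X'\setminus\{0\}}(1+t|z|^2)e^{-t|z|^2}.
\]
We show that every Gaussian contributes a nonnegative energy, and that steep
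Gaussians produce a gap.

\begin{lemma}\label{lem-pos}
For all $t>0$ and all local perturbations, $\EE_t[n]\ge0$.
\end{lemma}

\begin{proof}
A triangular lattice with $\rho$ particles per site of $X$ has energy per site
\[
e(\rho)=\frac\rho2\sum_{z\in X\setminus\{0\}}e^{-t|z|^2/\rho}.
\]
This function is convex, and $e'(1/N)=\mu_t$. Repeat $n-n^0$ periodically along
$LX'$, for $L$ large. One period has $L^2N$ sites and $L^2+Q(n)$ particles. Its
pair energy is $L^2Ne(1/N)+\EE_t[n]+\mu_tQ(n)+o(1)$ as $L\to\infty$. By (U) and
convexity, this energy is at least $L^2Ne(1/N)+\mu_tQ(n)$.
\end{proof}

The next lemma is a stability estimate for hard discs on the lattice, of the
kind used in \cite{MSS}.

\begin{lemma}\label{lem-pack}
There is $c_N>0$ such that $-Q(n)\ge c_N\df(n)$ for every local perturbation
whose particles have mutual Euclidean distances at least $\sqrt N$.
\end{lemma}

\begin{proof}
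We use the theorem of Fejes T\'oth \cite{FT}: in a packing of equal discs,
every Voronoi cell has at least the area of the regular hexagon circumscribed
about its disc, with equality only for such a hexagon. Here this area is
$A=\sqrt3N/2$. Call a cell irregular if its area exceeds $A$. The Voronoi
tilings of $n$ and $n^0$ agree outside a bounded region, so
\[
\sum_{\Pi}(|\Pi|-A)=-A\,Q(n),
\]
where $\Pi$ runs over the cells of $n$.

A cell is convex and contains a disc of radius $\sqrt N/2$. If its area is at
most $A+1$, its diameter is therefore bounded, and it is determined by the
lattice points in a bounded ball. There are only finitely many such shapes.
Hence $|\Pi|\le C(|\Pi|-A)$ for all irregular cells.

If the cell of a particle $x$ is regular, then $x$ has six neighbors at
distance $\sqrt N$. By the hypothesis on $N$, they are its neighbors in $x+X'$.
Consequently, if all cells meeting an open Euclidean disc are regular, then $n$
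is a crystal in that disc. So every defect lies within Euclidean distance $3N$
of an irregular cell $\Pi$. By convexity and the lower bound on the inradius,
at most $C|\Pi|$ sites lie this close to $\Pi$. Summing over the irregular
cells gives the claim.
\end{proof}

\begin{lemma}\label{lem-steep}
There is $t_0\ge1$ such that $\EE_t[n]\ge e^{-tN}\df(n)$ for all $t\ge t_0$ and
all local perturbations.
\end{lemma}

\begin{proof}
Suppose first that $n$ is as in Lemma \ref{lem-pack}. Let $\phi(x)$ be the
Gaussian potential at a particle $x$ due to the other particles, and let
$\phi^0$ be its value in the crystal. Then
\[
\EE_t[n]=\frac12\sum_{x:\,n(x)=1}(\phi(x)-\phi^0)
-\Big(\mu_t-\frac{\phi^0}2\Big)Q(n),
\qquad \mu_t-\frac{\phi^0}2\ge3tNe^{-tN}.
\]
If $z\in X'$ and no defect lies within distance $\|z\|$ of the particle $x$,
then $n(x+z)=1$. Hence, for $t\ge1$,
\[
\sum_{x:\,n(x)=1}(\phi(x)-\phi^0)
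\ge-\df(n)\sum_{z\in X'\setminus\{0\}}(2\|z\|+1)^2e^{-t|z|^2}
\ge-Ce^{-tN}\df(n).
\]
Lemma \ref{lem-pack} gives $\EE_t[n]\ge(3tNc_N-C)e^{-tN}\df(n)$, which suffices
for large $t$.

For general $n$, remove all particles which have another particle at squared
distance at most $N-1$. Let $K$ be their number and $\tilde n$ the resulting
configuration. The first case applies to $\tilde n$, and
$\df(n)\le\df(\tilde n)+bK$. Since $\mu_t\le Cte^{-tN}$ for $t\ge1$,
\[
\EE_t[n]-\EE_t[\tilde n]\ge K\big(\tfrac12e^t-Ct\big)e^{-tN}\ge bKe^{-tN}
\]
for large $t$. Adding the two estimates concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-4}]
Let $\mu_*=\int\mu_t\,d\sigma_f(t)$. It is finite by the estimates which prove
\eqref{tail}. By Fubini's theorem and Lemmas \ref{lem-pos} and \ref{lem-steep},
\[
\EE_{f,\mu_*}[n]=\int_0^\infty\EE_t[n]\,d\sigma_f(t)\ge c\,\df(n),\qquad
c=\int_{[t_0,\infty)}e^{-tN}\,d\sigma_f(t).
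\]
Here $c>0$, because $\sigma_f$ has unbounded support. By \eqref{Q} and Theorem
\ref{thm-1}, the crystal is stable for $|\mu-\mu_*|\le c/2$.
\end{proof}

\end{document}
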